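\documentclass{article}
\usepackage[left=2cm,right=2cm,top=2.4cm,bottom=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usetikzlibrary{decorations.markings}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\qdet}{\operatorname{det}_q}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}
\tikzset{->-/.style={decoration={markings,mark=at position .6 with {\arrow{>}}},postaction={decorate}},
bv/.style={draw,circle,fill=black,inner sep=0pt,minimum size=5pt},
wv/.style={draw,circle,fill=white,inner sep=0pt,minimum size=5pt}}

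\begin{document}

\title{Dimers, networks, and quantum spectral curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Izosimov showed that the characteristic polynomial of the boundary measurement matrix of a toric network is a ratio of two dimer partition functions, provided that the torus is cut along a curve which all edges cross in the same direction. We prove this identity for $q$-commuting weights, with no condition on the directions of the crossings, and on surfaces of any positive genus. We deduce that the quantum Goncharov--Kenyon system coincides with the quantized Gekhtman--Shapiro--Tabachnikov--Vainshtein system for every toric network, every cutting curve, and every $q\in\C^*$. There is exactly one exception, which occurs when the Newton polygon is a segment parallel to the curve. The proof moves an additional source through the network while keeping count of the strands to its left.
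\end{abstract}

\section{Introduction}

\paragraph{Background.}
Goncharov and Kenyon \cite{GK} attach an integrable system to a bipartite graph on a torus. Gekhtman, Shapiro, Tabachnikov, and Vainshtein \cite{GSTV} attach one to a perfect network on a torus, which they first cut along a closed curve called the rim. Izosimov \cite[Theorem 1.1]{Iz} connected the two constructions by the formula
\begin{equation}\label{classical}
\det(1-\mu M(\lambda))=\frac{K(\lambda,\mu)}{K(\lambda,0)},
\end{equation}
where $M$ is the boundary measurement matrix and $K$ is the dimer characteristic polynomial. He assumes that the rim is \emph{ideal}, i.e.\ that all edges cross it in the same direction. As the fraction in \eqref{classical} might be reducible, he concludes that the two systems agree after a suitable change of the network and the rim.

Goncharov and Kenyon also quantized their system, and \eqref{classical} says nothing about that quantization. In this paper we lift \eqref{classical} to an identity with $q$-commuting weights. We also remove the assumption on the rim, and show that outside of one degenerate case the fraction is irreducible, so that neither the network nor the rim has to be changed.

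Several related results are known. For commuting weights, minors of boundary measurement matrices were written as ratios of sums over flows by Talaska \cite{Tal} in a disk and by Machacek \cite{Mac} on other surfaces. Quantum Lindstr\"om lemmas for classes of planar networks without directed cycles are due to Casteels \cite{Cas} and to Danilov and Karzanov \cite{DK}. Chekhov and Shapiro \cite{CS} and Chekhov \cite{Ch} studied $R$-matrix relations for quantum networks in a disk and in an annulus. Connections between particular families of dimer models and spin chains or vertex models can be found in \cite{MS,IKTY}. The idea of replacing $\mu$ in a characteristic polynomial by a shift operator comes from the theory of quantum spectral curves, see \cite{CFRS}. A generating function of the same shape as \eqref{K} below appears in Sergeev's work on three-dimensional lattice models, see \cite[Section 3.2]{Ser} and references therein.

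\paragraph{The quantum Goncharov--Kenyon system.}
Throughout, $q$ is a non-zero complex number with a chosen square root. Let $\Gamma$ be a bipartite graph embedded in an oriented torus $T^2$. Reverse the cyclic order of edges at each white vertex, and let $\omega$ be the intersection form of the resulting ribbon graph. The \emph{quantum torus} of $\Gamma$ is the algebra with basis $X_\alpha$, $\alpha\in H_1(\Gamma,\Z)$, and product $X_\alpha X_\beta=q^{\omega(\alpha,\beta)}X_{\alpha+\beta}$.

We view a dimer cover (perfect matching) of $\Gamma$ as a $1$-chain, orienting its edges from white to black. Fix one cover $D_0$. For any cover $D$, the chain $D-D_0$ is a union of disjoint oriented loops. Let $\rot(D-D_0)$ be the number of its counterclockwise contractible loops minus the number of clockwise ones. For $\xi\in H_1(T^2,\Z)$, put
$$
H_\xi:=\sum_{[D-D_0]=\xi}q^{\rot(D-D_0)}X_{D-D_0}.
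$$
If $D_0$ is the only cover in its homology class, then there are no contractible loops and no powers of $q$. This is the case for a cover at a corner of the Newton polygon of a minimal graph, and one then gets the quantum Hamiltonians of \cite{GK}, up to normalization. For any $\Gamma$, the ratios $H_\xi H_\eta^{-1}$ commute, and a change of $D_0$ only relabels them (Proposition \ref{commute}). By the \emph{Goncharov--Kenyon system} we mean the commutative field $\F_\Gamma$ which these ratios generate over $\C$ in the skew field of fractions of the quantum torus.

Let $\lambda,\mu$ be variables which commute with all weights and satisfy $\mu\lambda=q^2\lambda\mu$. Given a basis in $H_1(T^2,\Z)$, define the \emph{quantum characteristic polynomial} of $\Gamma$ by
\begin{equation}\label{K}
K(\lambda,\mu):=\sum_{a,b}(-1)^b(-q)^{ab}H_{(a,b)}\lambda^a\mu^b .
\end{equation}
For $q=1$ this is the usual characteristic polynomial \cite{KOS}, for one of the four spin structures.

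\paragraph{The quantum Gekhtman--Shapiro--Tabachnikov--Vainshtein system.}
A \emph{perfect network} \cite{Pos} is a finite directed graph with black and white vertices, in which every white vertex has in-degree one and every black vertex has out-degree one. Let $\N$ be such a network embedded in $T^2$. A \emph{rim} and a \emph{cut} are two simple closed curves, in general position with respect to $\N$, which meet transversally at a single point. We draw the torus as a square whose vertical sides form the rim and whose horizontal sides form the cut. We call the vertical coordinate the \emph{height}.

Number the points where $\N$ crosses the rim by $1,\dots,n$ from bottom to top. Put $\eps_i=1$ if the $i$'th crossing is directed to the right, and $\eps_i=-1$ otherwise. For an ideal rim we choose the picture so that all $\eps_i$ are equal to $1$. Cutting along the rim produces a network $\N^\circ$ on a cylinder. The $i$'th crossing turns into two \emph{terminals} of \emph{sign} $\eps_i$, a source $i^{\rm in}$ and a sink $i^{\rm out}$. They lie on opposite sides, and the source is on the left if and only if $\eps_i=1$.

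At each vertex the incoming edges are consecutive. So, after an isotopy that preserves the crossings with the rim and the cut, we may assume that \emph{every edge of $\N^\circ$ points upward at both of its ends}, and that all critical points of the height on the edges are non-degenerate. For an oriented curve $\gamma$, let $\ind(\gamma)$ be the number of its upward crossings with the cut minus the number of downward ones. Let $\rot(\gamma)$ be the sum, over the critical points of the height on $\gamma$, of $\frac12$ for a counterclockwise turn and $-\frac12$ for a clockwise turn. This is an integer for every edge. For a closed curve it is the rotation number. In particular, it equals $\pm1$ for a contractible simple loop and $0$ for a non-contractible one, which agrees with the notation used above.

To each edge $e$ we assign a variable $x_e$, subject to the relations
\begin{equation}\label{rel}
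x_ex_f=q^{s(e,f)}x_fx_e .
\end{equation}
Here $s(e,e)=0$, and for $e\ne f$ a common tail and a common head of $e$ and $f$ each contribute $\pm1$ to $s(e,f)$. The sign is $+$ if $e$ is to the left of $f$ near that vertex. This defines an algebra for $\N$ and another one for $\N^\circ$. The first embeds in the second, an edge being sent to the product of its pieces. The \emph{quantum boundary measurement matrix} is
$$
M_{ij}(\lambda):=\sum_{\gamma=(e_1,\dots,e_m)}(-1)^{\rot(\gamma)+\ind(\gamma)}\lambda^{\ind(\gamma)}\,x_{e_1}\cdots x_{e_m},
$$
where $\gamma$ runs over all directed paths from $i^{\rm in}$ to $j^{\rm out}$, repeated edges allowed. Its entries are formal power series in the $x_e$. For an ideal rim, the sign of a simple path is $(-1)^{\ind(\gamma)}$, and erasing a simple cycle from a path reverses the sign. So for $q=1$ this is the matrix of \cite{GSTV}.

We bring in the second spectral parameter by setting
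$$
L_{ij}:=M_{ij}(q^{\eps_i}\lambda)\,\mu^{(\eps_i+\eps_j)/2}.
$$
Let $I=\{i_1<\dots<i_m\}$ and $J$ be $m$-element subsets of $\{1,\dots,n\}$. For an ordering $j_1,\dots,j_m$ of $J$, consider the word $i_1^{\rm in}j_1^{\rm out}\cdots i_m^{\rm in}j_m^{\rm out}$. An \emph{inversion} is a pair of its letters lying on the same side of the cylinder, of which the earlier one is higher. The weight of an inversion is the product of the signs of its two terminals if they are on the left, and minus that product if they are on the right. Let $\ell$ be the total weight of all inversions, and define
$$
\qdet L_{I,J}:=\sum_{(j_1,\dots,j_m)}(-q)^{\ell}L_{i_1j_1}\cdots L_{i_mj_m},\qquad
\qdet(1-L):=\sum_I(-1)^{|I|}\qdet L_{I,I}.
$$
For $q=1$ the last expression is the ordinary determinant (Lemma \ref{parity}). For an ideal rim, $-\ell$ is the number of inversions of the sequence $j_1,\dots,j_m$, so $\qdet L_{I,J}$ is the standard quantum minor.

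Write $\qdet(1-L)=\sum_b\mu^b\tau_b(\lambda)$. We will see that the series $\tau_b$ are expansions of fractions, and that $\tau_0\neq0$. By the \emph{Gekhtman--Shapiro--Tabachnikov--Vainshtein system} we mean the field $\F_\N$, a priori skew, generated over $\C$ by the coefficients of the Laurent expansions of all $\tau_b\tau_0^{-1}$ at $\lambda=0$. For an ideal rim $\tau_0=1$. If in addition $q=1$, then $\F_\N$ is generated by the ratios of the coefficients of the numerator of $\det(1-\mu M(\lambda))$, i.e.\ of the Hamiltonians considered in \cite{GSTV,Iz}.

\paragraph{From networks to bipartite graphs.}
As in \cite{Iz}, the bipartite graph $\Gamma$ of a network $\N$ is obtained by subdividing each edge whose ends have the same color. Its edges directed from black to white form a dimer cover, which we take as $D_0$. Every pair $(\Gamma,D_0)$ arises in this way. The map $D\mapsto D-D_0$ is a bijection from dimer covers to \emph{flows} in $\N$, that is, to collections $C$ of disjoint simple directed cycles. We write the homology class of $C$ as $(a,b)$, where $a=\ind(C)$ and $b$ is the sum of the signs of the rim crossings used by $C$.

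By Lemma \ref{form} below, the quantum torus of $\Gamma$ embeds in the algebra generated by the $x_e^{\pm1}$. For a flow $C$, this embedding takes $X_C$ to the product $x_C$ of the weights of its edges. It is the quantum counterpart of the map $\Psi^*$ of \cite{Iz}, and we omit it from the notation.

\paragraph{The main results.}
Let $Z(\lambda):=\sum_C q^{\rot(C)}\lambda^{\ind(C)}x_C$, where the sum is over flows disjoint from the rim, including the empty one.

\begin{theorem}\label{thm1}
For every perfect network on a torus, every choice of a rim and a cut, and every $q\in\C^*$, one has
$$
\qdet(1-L)=K(\lambda,\mu)\,Z(\lambda)^{-1}.
$$
In particular, for an ideal rim, $\qdet(1-M(q\lambda)\mu)=K(\lambda,\mu)\,K(\lambda,0)^{-1}$.
\end{theorem}

Formula \eqref{classical} is the case of an ideal rim and $q=1$. Note that if the class of $D_0$ is an interior point of the Newton polygon of $K$, then $\N$ has no ideal rim at all.

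\begin{theorem}\label{thm2}
In the setting of Theorem \ref{thm1}, suppose that some directed cycle of $\N$ has non-zero intersection number with the rim. Then $\F_\N=\F_\Gamma$. If there is no such cycle, then $\F_\N=\C$. Consequently, $\F_\N$ is always commutative, and it differs from $\F_\Gamma$ if and only if the Newton polygon of $K$ is a segment of positive length parallel to the class of the rim.
\end{theorem}

Thus, when the Newton polygon is two-dimensional, the system $\F_\N$ depends only on $\Gamma$, and not on the orientation, the rim, or the cut. This sharpens \cite[Corollary 1.2]{Iz} already for $q=1$. If $\Gamma$ is moreover minimal, the complete integrability proved in \cite{GK} carries over to $\F_\N$. Like \cite{Iz}, we do not study completeness for other graphs.

Theorem \ref{thm1} extends to surfaces of higher genus, see Theorem \ref{genus}. Our last result shows that, for an ideal rim, $M$ is a quantum Lax matrix in the usual sense, so that the $\tau_b$ are, up to signs and shifts of $\lambda$, its transfer matrices. Consider the trigonometric $R$-matrix
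$$
R(u,v):=(q^{-1}u-qv)\sum_iE_{ii}\otimes E_{ii}+(u-v)\sum_{i\ne k}E_{ik}\otimes E_{ki}+(q^{-1}-q)\sum_{i<k}\bigl(uE_{ii}\otimes E_{kk}+vE_{kk}\otimes E_{ii}\bigr),
$$
where $u,v$ are central variables. We use the convention $(A\otimes B)_{ik,jl}=A_{ij}B_{kl}$.

\begin{theorem}\label{thm3}
If the rim is ideal, then $R(u,v)\,(M(u)\otimes M(v))=(M(v)\otimes M(u))\,R(u,v)$.
\end{theorem}

The Poisson version of this relation is in \cite{GSV3}. Chekhov \cite{Ch} obtained a quantum relation of this kind for networks whose edges all cross the cut in the same direction. His starting point is the Weyl-ordered path weights of \cite{CS}, whereas we order the factors along the path. The next example shows that the ordering matters for Theorem \ref{thm1}.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[dashed] (0,0) rectangle (4,4);
\node[left] at (0,2) {rim}; \node[below] at (3,0) {cut};
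\node[bv] (b1) at (2,0.7) {}; \node[wv] (w1) at (2,1.5) {};
\node[bv] (b2) at (2,2.5) {}; \node[wv] (w2) at (2,3.3) {};
\draw[->-] (2,0)--(b1); \draw[->-] (b1)--(w1); \draw[->-] (w1)--(b2);
\draw[->-] (b2)--(w2); \draw[->-] (w2)--(2,4);
\draw[->-] (0,1.1)--(b1); \draw[->-] (w1)--(4,1.1);
\draw[->-] (0,2.9)--(b2); \draw[->-] (w2)--(4,2.9);
\node[left] at (0,1.1) {$1$}; \node[right] at (4,1.1) {$1$};
\node[left] at (0,2.9) {$2$}; \node[right] at (4,2.9) {$2$};
\end{tikzpicture}
\caption{A network with a directed cycle parallel to the rim, before the ends of its edges are turned upward.}\label{fig1}
\end{figure}

\begin{example}
In Figure \ref{fig1}, let $A_1,A_2$ be the weights of the two horizontal cycles, and let $B$ be the weight of the vertical one. Let $U$ and $V$ be the weights of the simple paths from $1^{\rm in}$ to $2^{\rm out}$ and from $2^{\rm in}$ to $1^{\rm out}$. By \eqref{rel}, $B$ commutes with $A_1,A_2,U,V$, and $UV=A_1A_2B$. Each additional trip around the vertical cycle multiplies the ordered weight of a path by $qB$. Hence
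$$
M(\lambda)=\frac1{1+q\lambda B}\begin{pmatrix}A_1&U\\-\lambda V&A_2\end{pmatrix},\qquad
L_{11}+L_{22}=(A_1+A_2)\,\mu\,(1+\lambda B)^{-1},
$$
$$
L_{11}L_{22}-q^{-1}L_{12}L_{21}=\frac{A_1A_2(1+q^2\lambda B)}{(1+q^2\lambda B)(1+q^4\lambda B)}\,\mu^2=A_1A_2\,\mu^2(1+\lambda B)^{-1}.
$$
This agrees with Theorem \ref{thm1}, since $K=1+\lambda B-(A_1+A_2)\mu+A_1A_2\mu^2$ and $Z=1+\lambda B$. With Weyl-ordered path weights the denominator of $M$ would be $1+\lambda B$, and for generic $q$ the extra pole of the $2\times2$ minor would not cancel.
\end{example}

\paragraph{Outline of the proof.}
The proof of \eqref{classical} in \cite{Iz} uses multiplicativity of the determinant and the identity $\det(1+PQ)=\det(1+QP)$, neither of which is available here. We keep from \cite{Iz} the idea of measuring how edges turn on a flat torus. In Section \ref{sec2} we use it to compute the product of the weights of two flows. In Section \ref{sec3} we consider flows with one additional source, placed at a variable point of the network, and weight them by a power of $-q$ counting the strands to the left of that point. The resulting sum obeys the same local equations as a sum over paths. Its boundary values therefore satisfy a Laplace expansion, which computes all quantum minors of $L$. Theorem \ref{thm3} is proved in Section \ref{sec4}. In Section \ref{sec5} we add up the principal minors to get Theorem \ref{thm1}, and derive Theorem \ref{thm2} by showing, with the help of a valuation, that the coefficients of different powers of $\mu$ in $K$ have no common roots.

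\section{Superpositions of two flows}\label{sec2}

\paragraph{The quantum torus in terms of edge weights.}
Extend $s$ to a skew-symmetric bilinear form on integral $1$-chains of $\N$ or $\N^\circ$. The algebra generated by the $x_e^{\pm1}$ has a basis of Weyl-ordered monomials $X_\alpha$, indexed by $1$-chains, such that
$$
X_e=x_e,\qquad X_\alpha X_\beta=q^{s(\alpha,\beta)/2}X_{\alpha+\beta}.
$$
The following lemma shows that for cycles this notation agrees with that of the introduction.

\begin{lemma}\label{form}
On $H_1(\N,\Z)=H_1(\Gamma,\Z)$ one has $s=2\omega$.
\end{lemma}
\begin{proof}
The intersection number of two cycles $\alpha,\beta$ in a ribbon graph is
$$
\frac12\sum_v\sum_{h<h'}(\alpha_h\beta_{h'}-\alpha_{h'}\beta_h).
$$
Here the half-edges $h$ at a vertex $v$ are oriented away from $v$ and listed in cyclic order, starting from any of them. Since $\sum_h\alpha_h=\sum_h\beta_h=0$, the terms involving the first half-edge cancel. In particular, $2$-valent vertices contribute nothing. At a white vertex, start from the incoming edge and go clockwise. At a black vertex, start from the outgoing edge and go counterclockwise. In both cases the remaining edges are listed from left to right, so the sum equals $s(\alpha,\beta)/2$.
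\end{proof}

\paragraph{The product of two flows.}
A \emph{flow from $I$ to $J$} in $\N^\circ$ is a collection of pairwise disjoint simple directed cycles and paths, such that the paths start exactly at the sources labeled by $I$ and end exactly at the sinks labeled by $J$. No two edges of a flow $\Phi$ share a head or a tail. So their weights commute, and their product $x_\Phi$ is equal to $X_\Phi$.

\begin{lemma}\label{double}
Let $\Phi,\Psi$ be two flows in $\N$ or two flows in $\N^\circ$. Then the chain $\Phi-\Psi$ is a union of disjoint simple oriented loops and arcs, the arcs ending at terminals. Ordered pairs of flows with sum $\Phi+\Psi$ correspond bijectively to orientations of these curves. Furthermore, after the curves are smoothed at the vertices,
\begin{equation}\label{rotdiff}
\rot(\Phi-\Psi)=\rot(\Phi)-\rot(\Psi)-\tfrac12s(\Phi,\Psi).
\end{equation}
\end{lemma}
\begin{proof}
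Call an edge \emph{single} if it belongs to exactly one of the two flows. At a vertex visited by just one flow there are two single edges, one incoming and one outgoing. At a vertex visited by both flows, they share the unique incoming or the unique outgoing edge. So such a vertex has no single edges, or two outgoing ones (a \emph{split}), or two incoming ones (a \emph{merge}). Therefore the single edges form disjoint simple curves. A distribution of the single edges between two flows is legitimate precisely when, along each curve, the owner changes at splits and merges and nowhere else. This is the same as an orientation of each curve.

The critical points inside the edges contribute $\rot(\Phi)-\rot(\Psi)$ to $\rot(\Phi-\Psi)$. In addition, each split creates a minimum of the height and each merge creates a maximum. In both cases the turn is clockwise exactly when the edge of $\Phi$ is on the left, i.e.\ when the vertex contributes $+1$ to $s(\Phi,\Psi)$. This gives \eqref{rotdiff}.
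\end{proof}

Adjoin an invertible element $T$ which commutes with the spectral parameters and satisfies $Tx_e=q^{2\rot(e)}x_eT$. Then $q^{\rot(\Phi)}x_\Phi T=q^{-\rot(\Phi)}Tx_\Phi$, and \eqref{rotdiff} gives
\begin{equation}\label{product}
\bigl(q^{\rot(\Phi)}x_\Phi T\bigr)\bigl(q^{\rot(\Psi)}x_\Psi T\bigr)=q^{-\rot(\Phi-\Psi)}\,TX_{\Phi+\Psi}T.
\end{equation}
After summation over orientations, each contractible loop gets the weight $q+q^{-1}$, as in the quantum double dimer model of \cite{DKOPT}. The commutativity below is proved by the loop reversal argument of \cite{GK}.

\begin{proposition}\label{commute}
The ratios $H_\xi H_\eta^{-1}$, where $H_\eta\neq0$, commute with each other. Up to a shift of indices, they do not depend on $D_0$.
\end{proposition}
\begin{proof}
By \eqref{product}, $(H_\xi T)(H_\eta T)$ is the sum of $q^{-\rot(C-C')}TX_{C+C'}T$ over pairs of flows $C,C'$ of classes $\xi,\eta$. Reverse all non-contractible loops of $C-C'$. This involution preserves $C+C'$ and $\rot(C-C')$, and changes the sign of the class of $C-C'$. So it produces a pair of flows of classes $\eta,\xi$. Thus the elements $H_\xi T$ commute, and hence so do their ratios $(H_\xi T)(H_\eta T)^{-1}=H_\xi H_\eta^{-1}$.

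By \eqref{rotdiff}, we also have $(q^{\rot(C)}x_C)(q^{\rot(C')}x_{C'})^{-1}=q^{\rot(C-C')}X_{C-C'}$. So replacing $D_0$ by $D_0+C'$ multiplies all Hamiltonians on the right by the same monomial.
\end{proof}

\section{Quantum minors as sums over flows}\label{sec3}

\paragraph{The formula for minors.}
From now on, $t:=-q$. For any sets of labels $I,J$, let $k(I,J)$ be the sum of the signs of those terminals $i^{\rm in}$, $i\in I$, and $j^{\rm out}$, $j\in J$, which lie on the left side. For $|I|=|J|$, put
$$
Z_{I,J}(\lambda):=\sum_\Phi q^{\rot(\Phi)}\lambda^{\ind(\Phi)}x_\Phi,\qquad
\mathbf Z_{I,J}:=Z_{I,J}(t^{k(I,J)}\lambda)\,\mu^{k(I,J)},
$$
where $\Phi$ runs over flows from $I$ to $J$. Thus $\mathbf Z_{\varnothing,\varnothing}=Z(\lambda)$. This series has constant term $1$ and is therefore invertible.

\begin{proposition}\label{minors}
For all $I,J$ of the same size, $\qdet L_{I,J}\cdot Z(\lambda)=\mathbf Z_{I,J}$.
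\end{proposition}

This is a quantum and cylindric version of Talaska's formula \cite{Tal}. Its proof takes up the rest of the section. For later use, we note that the proof does not require $i^{\rm in}$ and $i^{\rm out}$ to be at the same height.

\paragraph{Flows with a movable source.}
Fix $I,J$ with $|J|=|I|+1$, and let $k:=k(I,J)$. Call the sources labeled by $I$ and the sinks labeled by $J$ \emph{occupied}. Let $p$ be an interior point of an edge $e$ of $\N^\circ$. We always assume that the height of $p$ differs from the heights of the cut, the vertices, the terminals, and the critical points.

\begin{definition}
A \emph{$p$-flow} is a collection $\Phi$ of pairwise disjoint simple directed cycles and paths, such that the paths start exactly at $p$ and at the occupied sources, and end exactly at the occupied sinks. Its weight $x_\Phi$ is $x_e$ multiplied on the right by the weights of all other edges of $\Phi$.
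\end{definition}

A $p$-flow contains the part of $e$ after $p$ and no interior points of $e$ before $p$. It may pass through the tail of $e$. The weights of its edges other than $e$ commute with each other. Moving $p$ along $e$ identifies the corresponding sets of $p$-flows and preserves their weights.

Let $\nu(p,\Phi)$ be the number of upward crossings minus the number of downward crossings of $\Phi$ with the open horizontal segment joining the left side to $p$. This plays the role of a Jordan--Wigner string. Let $h(p)$ be the sum of the signs of the occupied left terminals lower than $p$. Finally, for an oriented curve $\gamma$, let $r(\gamma)$ be the number of maxima of the height which $\gamma$ passes from right to left, minus the number of minima which it passes from right to left. An entire edge has as many maxima as minima, so $r=\rot$ for unions of entire edges. Define
$$
g(p):=\sum_{p\text{-flows }\Phi}q^{r(\Phi)}\,t^{\nu(p,\Phi)-h(p)}\,\lambda^{\ind(\Phi)}\,x_\Phi .
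$$

\begin{lemma}\label{edge}
Let $\gamma$ be an arc of an edge, directed from $p$ to $p'$. Then $g(p)=(-1)^{r(\gamma)}(t^{-k}\lambda)^{\ind(\gamma)}g(p')$.
\end{lemma}
\begin{proof}
We compare the terms of a $p$-flow $\Phi$ and of the $p'$-flow $\Phi'$ obtained from it by erasing $\gamma$. It suffices to treat three kinds of arcs.

(a) Suppose that $\gamma$ has no critical points and does not cross the cut. Consider the region bounded by $\gamma$, the left side, and the horizontal segments ending at $p$ and $p'$. The flow does not cross $\gamma$, and it enters this region as many times as it leaves it. An occupied left terminal is an entrance if its sign is $+1$ and an exit if its sign is $-1$. Hence $\nu(p',\Phi')-\nu(p,\Phi)=h(p')-h(p)$, and the two terms are equal.

(b) Suppose that $\gamma$ is a short arc through a critical point, with $p$ and $p'$ at the same height. If $\gamma$ goes from left to right, then none of the exponents changes. If it goes from right to left, then $\Phi$ has one additional crossing with the horizontal segment, namely $p'$. For a maximum this gives $r(\Phi)=r(\Phi')+1$ and $\nu(p,\Phi)=\nu(p',\Phi')-1$. For a minimum both signs are opposite. So the ratio of the two terms is $(q/t)^{\pm1}=-1$.

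(c) Suppose that $\gamma$ is a short arc crossing the cut upward. Then $r$ and $\nu$ do not change, $h(p)=k$, $h(p')=0$, and $\ind(\Phi)=\ind(\Phi')+1$. So the ratio is $t^{-k}\lambda$. A downward crossing gives the inverse ratio.
\end{proof}

\begin{lemma}\label{vertex}
Let $e$ be an edge entering a black or white vertex $v$, and let $e_1,\dots,e_d$ be the edges leaving $v$, listed from left to right. Let $p\in e$ be just below $v$, and let $p_a\in e_a$ be just above $v$, all at the same height. Then
$$
g(p)=x_e\sum_{a=1}^dg(p_a).
$$
\end{lemma}

\begin{figure}[t]
\centering
\begin{tikzpicture}
\begin{scope}
\node[wv,label=right:$v$] (v) at (0,0) {};
\draw[very thick,->-] (0,-0.9)--(v);
\draw[dotted] (v)--(-0.5,0.6);
\draw[very thick,->] (-0.5,0.6)--(-1.1,1.32) node[above] {$e_a$};
\draw[very thick,->] (v)--(1.1,1.32) node[above] {$e_b$};
\fill (-0.5,0.6) circle (1.5pt) node[below left] {$p_a$};
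\draw[dashed] (-2,0.6)--(-0.5,0.6);
\end{scope}
\node at (2.6,0.3) {$\longleftrightarrow$};
\begin{scope}[xshift=6cm]
\node[wv,label=left:$v$] (w) at (0,0) {};
\draw[very thick,->-] (0,-0.9)--(w);
\draw[dotted] (w)--(0.5,0.6);
\draw[very thick,->] (0.5,0.6)--(1.1,1.32) node[above] {$e_b$};
\draw[very thick,->] (w)--(-1.1,1.32) node[above] {$e_a$};
\fill (0.5,0.6) circle (1.5pt) node[below right] {$p_b$};
\draw[dashed] (-2,0.6)--(0.5,0.6);
\end{scope}
\end{tikzpicture}
\caption{Two terms that cancel in Lemma \ref{vertex}.}\label{fig2}
\end{figure}

\begin{proof}
A $p_a$-flow that avoids $v$ can be extended backward through $v$ to a $p$-flow, and every $p$-flow is obtained in this way exactly once. The extension multiplies the weight by $x_e$ on the left. By the argument of case (a) above, it does not change the exponents. So it remains to show that the terms of $\sum_ag(p_a)$ coming from flows through $v$ add up to zero.

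Let $\Phi$ be a $p_a$-flow through $v$. It leaves $v$ along some edge $e_b$ with $b\ne a$. Erase the arc from $v$ to $p_b$ and add the arc from $v$ to $p_a$, as in Figure \ref{fig2}. The result $\Phi'$ is a $p_b$-flow through $v$, and $\Phi\mapsto\Phi'$ is an involution without fixed points. It preserves $r$, $\ind$, and $h$. Assume that $a<b$. Then $\nu(p_b,\Phi')=\nu(p_a,\Phi)+1$. Furthermore, $x_\Phi=x_{e_a}x_{e_b}y$ and $x_{\Phi'}=x_{e_b}x_{e_a}y$, where $y$ is the product of the weights of the remaining edges. The heads of $e_a$ and $e_b$ are distinct, since $\Phi$ enters each vertex at most once. Hence $s(e_a,e_b)=1$, and the sum of the two terms is a multiple of
$$
x_{e_a}x_{e_b}+t\,x_{e_b}x_{e_a}=(q+t)\,x_{e_b}x_{e_a}=0.\qedhere
$$
\end{proof}

For a terminal $o$, let $\kappa(o)$ be the sum of the signs of the occupied terminals lying strictly below $o$ on the same side. Put $\delta(o)=0$ if $o$ is on the left, and $\delta(o)=1$ if it is on the right.

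\begin{lemma}\label{boundary}
Let $e$ be the edge adjacent to a terminal $o$, and let $p\in e$ be close to $o$. Then
$$
g(p)=\begin{cases}
t^{-\kappa(o)}Z_{I\cup\{i\},J}(t^{\delta(o)}\lambda)&\text{if }o=i^{\rm in},\ i\notin I,\\
t^{-\kappa(o)}x_e\,Z_{I,J\setminus\{j\}}(t^{\delta(o)}\lambda)&\text{if }o=j^{\rm out},\ j\in J,\\
0&\text{if }o=j^{\rm out},\ j\notin J.
\end{cases}
$$
\end{lemma}
\begin{proof}
In the first case, extending the path that starts at $p$ back to $o$ identifies $p$-flows with flows from $I\cup\{i\}$ to $J$. In the second case, erasing the arc from $p$ to $o$ identifies them with flows from $I$ to $J\setminus\{j\}$. In the third case there are no $p$-flows. So it suffices to check that
$$
\nu(p,\Phi)-h(p)=\delta(o)\ind(\Phi)-\kappa(o).
$$
Since $e$ points upward at its ends, $p$ is slightly higher than $o$ in the first case, where $o$ is unoccupied, and slightly lower than $o$ in the second case. So $\kappa(o)$ is also the sum of the signs of the occupied terminals lower than $p$ on the side of $o$. If $o$ is on the left, then $\nu(p,\Phi)=0$ and $h(p)=\kappa(o)$, as needed. If $o$ is on the right, consider the part of the square below $p$. The path starting at $p$ starts outside of it. Counted with signs, $\Phi$ enters this part $\ind(\Phi)$ times through the bottom and $h(p)$ times through the left side, and leaves it $\nu(p,\Phi)$ times through the top and $\kappa(o)$ times through the right side. Hence $\ind(\Phi)+h(p)=\nu(p,\Phi)+\kappa(o)$.
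\end{proof}

\begin{proof}[Proof of Proposition \ref{minors}]
We keep the above notation and take $i\notin I$. Start with a point $p$ near $i^{\rm in}$, and apply Lemmas \ref{edge} and \ref{vertex} alternately. This expresses $g(p)$ as a sum over directed paths starting at $i^{\rm in}$. After $m$ steps, the paths that have not yet reached a sink contribute terms of degree at least $m$ in the edge weights. So we may pass to the limit in the ring of formal power series. Together with Lemma \ref{boundary}, this gives
\begin{equation}\label{prelaplace}
Z_{I\cup\{i\},J}(t^{\delta}\lambda)=\sum_{j\in J}t^{\kappa(i^{\rm in})-\kappa(j^{\rm out})}\,M_{ij}(-t^{-k}\lambda)\,Z_{I,J\setminus\{j\}}(t^{\delta_j}\lambda),
\end{equation}
where $\delta:=\delta(i^{\rm in})=(1-\eps_i)/2$ and $\delta_j:=\delta(j^{\rm out})=(1+\eps_j)/2$. Put
$$
k':=k(I\cup\{i\},J)=k+1-\delta,\qquad k_j:=k(I,J\setminus\{j\})=k+1-\delta_j,\qquad c_j:=(\eps_i+\eps_j)/2 .
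$$
Then
$$
k'=k+\eps_i+\delta,\qquad k'=k_j+c_j,\qquad k+\eps_i+\delta_j=k_j+2c_j .
$$
Substitute $t^{k+\eps_i}\lambda$ for $\lambda$ in \eqref{prelaplace}, and multiply by $\mu^{k'}$ on the right. The left-hand side becomes $\mathbf Z_{I\cup\{i\},J}$, and the argument of $M_{ij}$ becomes $q^{\eps_i}\lambda$. Since $\mu\lambda=t^2\lambda\mu$, the last factor becomes $\mu^{c_j}\mathbf Z_{I,J\setminus\{j\}}$. Thus
\begin{equation}\label{laplace}
\mathbf Z_{I\cup\{i\},J}=\sum_{j\in J}t^{\kappa(i^{\rm in})-\kappa(j^{\rm out})}\,L_{ij}\,\mathbf Z_{I,J\setminus\{j\}} .
\end{equation}

Now assume that $i$ is smaller than all elements of $I$, and consider a word in the definition of $\qdet L_{I\cup\{i\},J}$ that begins with $i^{\rm in}j^{\rm out}$. Its letters other than the first one are the occupied terminals. A source has sign $+1$ on the left and $-1$ on the right, so the inversions whose earlier letter is $i^{\rm in}$ have total weight $\kappa(i^{\rm in})$. For a sink the signs are opposite, so the inversions whose earlier letter is $j^{\rm out}$ have total weight $-\kappa(j^{\rm out})$. Therefore the quantum minors of $L$ satisfy the same recursion \eqref{laplace}. As the empty minor is $1$ and $\mathbf Z_{\varnothing,\varnothing}=Z(\lambda)$, the proposition follows by induction on the size of the minor.
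\end{proof}

\section{The $R$-matrix relation}\label{sec4}

In this section the rim is ideal, and we prove Theorem \ref{thm3}.

\paragraph{Removing the denominator.}
Let $Y(\lambda)$ be the matrix with entries $Z_{\{i\},\{j\}}(\lambda)T$, and let $W(\lambda):=Z(\lambda)T$. Formula \eqref{prelaplace} with $I=\varnothing$ and $J=\{j\}$ says that
\begin{equation}\label{MYW}
M(\lambda)=Y(-\lambda)\,W(q\lambda)^{-1}.
\end{equation}
Consider a product of two factors, each of which is $W$ or an entry of $Y$, the first evaluated at $u$ and the second at $v$. Put $z:=(u/v)^{1/2}$. By \eqref{product}, a pair of flows $\Phi,\Psi$ with sum $\Sigma$ contributes to this product the term
\begin{equation}\label{term}
q^{-\rot(\Phi-\Psi)}z^{\ind(\Phi-\Psi)}\cdot(uv)^{\ind(\Sigma)/2}\,TX_\Sigma T.
\end{equation}
Fix $\Sigma$ and sum over orientations as in Lemma \ref{double}. Each loop gives a factor $q+q^{-1}$ or $z+z^{-1}$. These factors are symmetric in $u,v$, and we omit them from now on.

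For $W(u)W(v)$ there are no arcs, so $W(u)$ commutes with $W(v)$. For $Y_{ij}(u)W(v)$ there is a single arc. It is simple, joins the two sides, and points upward at both ends, so its rotation number is $0$. Passing to $W(v)Y_{ij}(u)$ reverses the arc and inverts $z$, which leaves \eqref{term} unchanged. So $W(v)$ also commutes with the entries of $Y(u)$. In view of \eqref{MYW} and the homogeneity of $R$, it suffices to prove Theorem \ref{thm3} with $Y$ in place of $M$.

\paragraph{Proof of Theorem \ref{thm3}.}
Let $G(z)$ be the matrix formed by the contributions of the arcs of a fixed $\Sigma$ to the entries of $Y(u)\otimes Y(v)$. Writing $R$ for $R(u,v)$, we have to show that
\begin{equation}\label{RG}
R\,G(z)=G(z^{-1})R .
\end{equation}
Let $f_1,\dots,f_n$ be the standard basis of $\C^n$. The matrix $R$ is symmetric. It multiplies $f_i\otimes f_i$ by $\alpha:=q^{-1}u-qv$, and for $i<k$ it acts in the basis $f_i\otimes f_k$, $f_k\otimes f_i$ by
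$$
\begin{pmatrix}(q^{-1}-q)u&u-v\\u-v&(q^{-1}-q)v\end{pmatrix}.
$$
Each side of the cylinder carries either zero or two endpoints of arcs, so there are two cases.

Suppose first that no arc joins the two sides. Then $G(z)=\xi(z)\eta(z)^{\top}$, where $\xi$ is determined by the left side and $\eta$ by the right side. If the two flows have the same source $i^{\rm in}$, then $\xi=f_i\otimes f_i$. Otherwise there is a simple arc between two sources with labels $i<k$. When it is oriented from $i$ to $k$, its pair $(\ind,\rot)$ is $(0,\frac12)$ or $(-1,-\frac12)$. So, in the above basis, $\xi(z)$ is one of the vectors
$$
\xi_0=(q^{-1/2},\,q^{1/2})^\top,\qquad \xi_1(z)=(q^{1/2}z^{-1},\,q^{-1/2}z)^\top .
$$
A direct computation gives $R\xi(z)=\alpha\,\xi(z^{-1})$ in all three cases. Likewise, an arc between two sinks $j<l$, oriented from $l$ to $j$, has $(\ind,\rot)$ equal to $(0,\frac12)$ or $(1,-\frac12)$. So $\eta(z)$ is $f_j\otimes f_j$, $\xi_0$, or $\xi_1(z^{-1})$, and $R\eta(z^{-1})=\alpha\,\eta(z)$. Hence both sides of \eqref{RG} are equal to $\alpha\,\xi(z^{-1})\eta(z)^\top$.

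Suppose now that two arcs join sources $i<k$ to sinks $j<l$. Both have rotation number $0$. Since each flow has one source, one arc is oriented from left to right and the other from right to left. Let $m_i,m_k$ be their indices when both are traversed from left to right. As the arcs are disjoint, either they join $i$ to $j$ and $k$ to $l$, with $m_k=m_i$, or they join $i$ to $l$ and $k$ to $j$, with $m_k=m_i+1$. The only non-zero block of $G(z)$, in rows $ik,ki$ and columns $jl,lj$, is then
$$
\begin{pmatrix}1&0\\0&1\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&z^{-1}\\z&0\end{pmatrix},
$$
respectively. For the first block \eqref{RG} is clear, and for the second it follows from $uz^{-1}=vz$. \qed

\section{Proof of the main results}\label{sec5}

\paragraph{Proof of Theorem \ref{thm1}.}
Flows in $\N$ whose set of rim crossings is $I$ correspond to flows from $I$ to $I$ in $\N^\circ$. This correspondence preserves weights, indices, and rotation numbers. Each crossing has exactly one terminal on the left. So, if such a flow $C$ has class $(a,b)$, then $b=\sum_{i\in I}\eps_i=k(I,I)$, and $b\equiv|I|\pmod 2$. The contribution of $C$ to $(-1)^{|I|}\mathbf Z_{I,I}$ is therefore
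$$
(-1)^b(-q)^{ab}\,q^{\rot(C)}x_C\,\lambda^a\mu^b,
$$
which is also its contribution to \eqref{K}. By Proposition \ref{minors}, we get
$$
\qdet(1-L)\cdot Z(\lambda)=\sum_I(-1)^{|I|}\mathbf Z_{I,I}=K(\lambda,\mu).
$$
For an ideal rim we have $L=M(q\lambda)\mu$ and $b=|I|$, so $Z(\lambda)=K(\lambda,0)$. \qed

\medskip
The following lemma identifies the left-hand side of Theorem \ref{thm1} at $q=1$.

\begin{lemma}\label{parity}
Interchanging $j_a$ and $j_{a+1}$ changes the parity of $\ell$. Consequently, for $q=1$ one has $\qdet(1-L)=\det(1-L)$.
\end{lemma}
\begin{proof}
The interchange reverses the subword $j_a^{\rm out}i_{a+1}^{\rm in}j_{a+1}^{\rm out}$. Of the three pairs of its letters, either one or all three consist of terminals on the same side. Each such pair becomes or ceases to be an inversion, and no other pair is affected. This proves the first claim. The word with $j_a=i_a$ for all $a$ has no inversions, so for $q=1$ the $\qdet L_{I,I}$ are the ordinary principal minors.
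\end{proof}

\paragraph{Absence of common factors.}
Write $K(\lambda,\mu)=\sum_b\mu^bK_b(\lambda)$. The empty flow shows that $H_{(0,0)}\neq0$. By Proposition \ref{commute},
$$
P_b(\lambda):=K_b(\lambda)H_{(0,0)}^{-1}=(-1)^b\sum_a(-q)^{-ab}H_{(a,b)}H_{(0,0)}^{-1}\,\lambda^a
$$
is a Laurent polynomial over the commutative field $\F_\Gamma$.

\begin{proposition}\label{coprime}
If $b\ne b'$ and $P_b,P_{b'}$ are both non-zero, then they are coprime in $\F_\Gamma[\lambda^{\pm1}]$.
\end{proposition}
\begin{proof}
Assign to the edges of $\N$ real numbers $w(e)$ which are linearly independent over $\mathbb Q$, and extend $w$ linearly to $1$-chains. For a non-zero element of the quantum torus, let $\val$ be the least value of $w(\alpha)$ over the monomials $X_\alpha$ occurring in it. This is a valuation. Extend it to the skew field of fractions, restrict it to $\F_\Gamma$, and then extend it to a real-valued valuation on the algebraic closure of $\F_\Gamma$. Since different flows give different monomials, $\val(H_\xi)$ is the minimum of $w(C)$ over flows $C$ of class $\xi$.

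Suppose that $P_b$ and $P_{b'}$ have a common root $\rho\ne0$, and let $\theta:=\val(\rho)$. The least valuation of a term in the sum $P_b(\rho)=0$ must be attained at least twice. So the minimum of the linear function $w+\theta\ind$ over all flows with classes of the form $(\,\cdot\,,b)$ is attained at two flows $C,C'$ with $\ind(C')>\ind(C)$. The chain $C'-C$ is a union of disjoint simple loops, and its class is a positive multiple of $(1,0)$. Disjoint non-contractible loops on a torus are parallel. Hence each loop has class $0$ or $\pm(1,0)$, and at least one has class $(1,0)$.

For every loop $c$ of $C'-C$, the chain $C+c$ is a flow by Lemma \ref{double}, and its class is of the form $(\,\cdot\,,b)$. By minimality, $w(c)+\theta\ind(c)\ge0$. These numbers add up to zero, so they all vanish. We have thus found a simple loop $c$ of class $(1,0)$ such that $w(c)=-\theta$ and both $C$ and $C+c$ are flows.

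The same argument applies to $b'$. By the linear independence of the $w(e)$, the equation $w(c)=-\theta$ determines the chain $c$. So there is also a flow $E$ of class $(\,\cdot\,,b')$ such that $E+c$ is a flow, with the same $c$.

Now view $c$ as a loop in $\Gamma$. Since both $D_0+C$ and $D_0+C+c$ are dimer covers, the former contains all edges that $c$ traverses from black to white. These edges cover all vertices of $c$. The same edges belong to $D_0+E$. Therefore the cycle $C-E$ is disjoint from $c$. But its intersection number with $c$ is $\pm(b-b')\neq0$, a contradiction.
\end{proof}

\paragraph{Proof of Theorem \ref{thm2}.}
By Theorem \ref{thm1}, $\tau_b=K_bZ^{-1}$. So the $\tau_b$ are fractions, $\tau_0\ne0$, and
$$
\tau_b\tau_0^{-1}=K_bK_0^{-1}=P_b/P_0 .
$$
In particular, $\F_\N\subset\F_\Gamma$.

Suppose that some directed cycle has non-zero intersection number with the rim. Then so does some simple directed cycle, and hence $P_b\neq0$ for some $b\ne0$. Existence of a denominator of a given degree is a linear condition on the Laurent coefficients of a function, so $P_b/P_0$ is a rational function over $\F_\N$. Write it as $A/B$, where $A,B\in\F_\N[\lambda^{\pm1}]$ are coprime. They remain coprime over $\F_\Gamma$. By Proposition \ref{coprime}, it follows that $P_0=f\lambda^mB$ for some $f\in\F_\Gamma$ and $m\in\Z$. The coefficient of $\lambda^0$ in $P_0$ is $1$, so $f\in\F_\N$. Thus $P_0$ has coefficients in $\F_\N$, and hence so does $P_{b'}=(\tau_{b'}\tau_0^{-1})P_0$ for every $b'$. These coefficients generate $\F_\Gamma$, so $\F_\N=\F_\Gamma$.

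If there is no such cycle, then $\tau_b=0$ for all $b\ne0$, and $\F_\N=\C$. This happens exactly when the Newton polygon lies on the line spanned by the class $(1,0)$ of the rim. If the polygon is a point, then $\F_\Gamma=\C$ as well. Otherwise there are two non-zero Hamiltonians. They have no monomials in common, so their ratio is not a constant, and $\F_\Gamma\ne\C$. \qed

\paragraph{Surfaces of higher genus.}
Let $\mathsf g\geq1$ and $d:=2\mathsf g-1$. Divide each vertical side of the square into $d$ equal segments, numbered from bottom to top. Glue the $l$'th left segment to the $(d+1-l)$'th right segment, and the top to the bottom, by translations. This is a $4\mathsf g$-gon with opposite sides identified, so the result is the closed oriented surface of genus $\mathsf g$. Any perfect network on it can be drawn away from the corners of the polygon, with the same conventions as before. The homology class of a flow is given by its index $a$ and its signed numbers of crossings $b_1,\dots,b_d$ with the left segments. Put $b:=b_1+\dots+b_d$.

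Number the crossings by their heights on the left side, and define $M$, $L$, $\qdet L_{I,J}$, and $Z$ as in the introduction. Let $z_1,\dots,z_d$ be central variables. Let $\Lambda$ be the diagonal matrix with $\Lambda_{ii}=z_l^{\eps_i}$ if the $i$'th crossing lies on the $l$'th left segment. The word with $j_a=i_a$ for all $a$ may now have inversions. We denote their total weight by $\ell_I$, and normalize each principal minor so that its diagonal term has coefficient $1$:
$$
\qdet(1-\Lambda L):=\sum_I(-1)^{|I|}(-q)^{-\ell_I}\Bigl(\prod_{i\in I}\Lambda_{ii}\Bigr)\qdet L_{I,I}.
$$

\begin{theorem}\label{genus}
For every perfect network on the surface of genus $\mathsf g$ and every $q\in\C^*$, one has
$$
\qdet(1-\Lambda L)\cdot Z(\lambda)=\sum_{\text{flows }C}(-1)^b(-q)^{ab+\sum_{l<l'}b_lb_{l'}}\;q^{\rot(C)}x_C\;z_1^{b_1}\cdots z_d^{b_d}\,\lambda^a\mu^b .
$$
\end{theorem}
\begin{proof}
The word defining $\ell_I$ has no inversions on the left. Two crossings give an inversion on the right exactly when they lie on different segments. So, for a flow whose set of crossings is $I$, we have $\ell_I=-\sum_{l<l'}b_lb_{l'}$, and also $\prod_{i\in I}\Lambda_{ii}=z_1^{b_1}\cdots z_d^{b_d}$. Proposition \ref{minors} still applies, and we sum over $I$ as in the proof of Theorem \ref{thm1}.
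\end{proof}

For $q=1$, the first claim of Lemma \ref{parity} shows that $\qdet(1-\Lambda L)$ is the ordinary determinant. Any two of the loops joining the midpoints of opposite sides of the polygon meet once, so $b+ab+\sum_{l<l'}b_lb_{l'}$ modulo $2$ is a quadratic refinement of the intersection form. The right-hand side is then the dimer partition function twisted by a spin structure, as in \cite{CR}. We do not claim an analogue of Theorem \ref{thm2} for $\mathsf g\ge2$: the proof of Proposition \ref{commute} relies on the vanishing of rotation numbers of non-contractible simple loops, which is special to the torus.

\end{document}
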